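\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\QCA}{\mathbf{QCA}}
\newcommand{\FDQC}{\mathbf{FDQC}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Aloc}{A_{\mathrm{loc}}}

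\title{An elementary classification of quantum cellular automata\\ on the Fibonacci chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
C. Jones and J. Lim used subfactor theory to prove that their index classifies quantum cellular automata (QCA) on the Fibonacci spin chain up to finite depth circuits. We give a short, self-contained proof of this theorem. Using Schur's lemma and the fact that the golden ratio is less than $2$, we show directly that every QCA on this chain is a translation followed by a circuit of depth two. Von Neumann algebras are needed only to define the index and to read off its value.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum cellular automaton (QCA) is an automorphism of the observables of a lattice system which enlarges supports by a bounded amount \cite{SW}. The basic examples are translations and finite depth quantum circuits (FDQC), and the basic problem is to compute the group $\QCA/\FDQC$. For ordinary spin chains this was done by Gross, Nesme, Vogts and Werner \cite{GNVW} by means of a numerical index.

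The same problem makes sense for abstract spin chains, whose local algebras need not be tensor products over sites. The main examples are fusion spin chains, where the local algebras are the endomorphism algebras of the tensor powers of an object in a fusion category \cite{J24}. Jones and Lim \cite{JL} extended the index to this setting as a ratio of Jones indices \cite{J83}, and established its formal properties.

\begin{thmalpha}[\cite{JL}]\label{thmA}
On an abstract spin chain $A$ with the finite index property (Definition \ref{def:index}), the map $\ind:\QCA(A)\to\mathbb{R}^\times_+$ is a homomorphism, and it is trivial on $\FDQC(A)$.
\end{thmalpha}

Their main theorem concerns the chain $A_\tau$ built from the Fibonacci category $\Fib$, which is the algebra of symmetric observables of the golden chain \cite{F+}. Let $\phi=\frac{1+\sqrt5}{2}$, and let $T$ be the translation by one site to the right.

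\begin{thmalpha}[\cite{JL}]\label{thmB}
The index induces a group isomorphism
$$
\QCA(A_\tau)/\FDQC(A_\tau)\cong\{\phi^k\ :\ k\in\ZZ\}.
$$
Every QCA on $A_\tau$ has the form $\gamma\circ T^k$ with $\gamma\in\FDQC(A_\tau)$ and $k\in\ZZ$.
\end{thmalpha}

Later work has treated chains with a finite abelian symmetry \cite{MLC}, the extension of dualities to QCA on larger algebras \cite{JSW}, and fusion spin chains stabilized by infinite-dimensional ancillas \cite{BJ}. To our knowledge, the only proof of Theorem \ref{thmB} is still the original one, which determines the image and the kernel of $\ind$ separately. For the image, it realizes $\Fib$ by bimodules over a $\mathrm{II}_1$ factor \cite{P} and applies the Morita theory of Q-systems and the torsion-freeness of $\Fib$ \cite{AD}. For the kernel, it also needs Ocneanu compactness, the standard invariant of an intermediate subfactor, a projection constructed in a path algebra, and the pull-down lemma of Pimsner and Popa \cite{PP}.

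In this paper we give a proof which quotes none of these results and treats the image and the kernel together. Cut the chain into a left half $L$ and a right half $R$, and let $\alpha$ be a QCA of spread $l$. The morphisms of $\Fib$ that commute with $\alpha(R)$ behave like intertwiners between representations of a finite group. If $Z$ is a representation of least quantum dimension, then $\tau\otimes Z$ is too small to split, because $\phi<2$. Schur's lemma now factors the $2l$ sites around the cut as $\tau^{\otimes 2l}\cong Y\otimes Z$, in such a way that $\alpha(L)$ consists of all operators to the left of $Z$. The fusion rule forces $Y$ and $Z$ to be powers of $\tau$, so one local unitary turns $\alpha(L)$ back into a half-chain. Two layers of such unitaries turn $\alpha$ into a translation.

The new part is this treatment of a single cut (Section \ref{sec:cut}), and it draws on several known ideas. The intertwiners are modeled on those of superselection theory \cite{DHR, J24}. The factorization is the analogue of the one that support algebras provide for ordinary spin chains \cite{SW, GNVW}, and such factorizations are used in \cite[Section 4]{JL} to construct QCA. Lemma \ref{lem:factor} is in substance the torsion-freeness of $\Fib$ \cite{AD}, proved from scratch for one concrete module category by the familiar device of minimizing a dimension (see \cite[Remark 3.2]{HL} for a short matrix argument at the level of fusion rings). The assembly of the unitaries in two layers, and the use of Jones projections to finish, are adapted from \cite[Section 5]{JL}. Lemmas \ref{lem:basic} and \ref{lem:divisor} are standard, and our proof of Theorem \ref{thmA} is a condensed form of the one in \cite{JL}. We include these proofs so that no result of \cite{JL} is assumed.

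\section{QCA on the $\Fib$ chain}\label{sec:chain}

In this section, we fix the definitions, which are those of \cite{JL}, and prove three basic facts about the $\Fib$ chain.

\begin{defn}
An \textit{abstract spin chain} is a unital C*-algebra $A$ with a finite-dimensional unital $*$-subalgebra $A_I$ for each finite interval $I\subseteq\ZZ$. We require that $A_I\subseteq A_J$ for $I\subseteq J$, that the algebras of disjoint intervals commute, and that $\Aloc:=\bigcup_I A_I$ is dense. We set $A_\varnothing=\CC$.
\end{defn}

\begin{defn}
A \textit{QCA} of \textit{spread at most} $l$ is a $*$-automorphism $\alpha$ of $A$ such that $\alpha$ and $\alpha^{-1}$ map each $A_{[a,b]}$ into $A_{[a-l,b+l]}$. Given a partition of $\ZZ$ into intervals $I_j$ of bounded length and unitaries $u_j\in A_{I_j}$, called \textit{gates}, the QCA $\prod_j\Ad(u_j)$ is a \textit{depth one circuit}. We write $\QCA(A)$ for the group of all QCA and $\FDQC(A)$ for the subgroup generated by the depth one circuits.
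\end{defn}

We will work with the half-chain algebras
$$
L_x:=\bigcup_{a\le x}A_{(a,x]},\qquad R_x:=\bigcup_{b\ge x}A_{(x,b]}.
$$
No closures are taken here, and a prime will always denote the commutant in $\Aloc$. A QCA $\alpha$ of spread at most $l$ restricts to an automorphism of $\Aloc$ and satisfies
\begin{equation}\label{eq:spread}
L_{x-l}\subseteq\alpha(L_x)\subseteq L_{x+l}.
\end{equation}
For a depth one circuit $\gamma$,
\begin{equation}\label{eq:gates}
\gamma(L_x)=L_x\quad\text{if each gate of $\gamma$ lies in $L_x$ or in $R_x$.}
\end{equation}

\begin{ex}(The $\Fib$ chain)
Let $\Fib$ be the unitary fusion category, taken to be strict, with simple objects $\one,\tau$ and $\tau\otimes\tau\cong\one\oplus\tau$. An object $X\cong r\one\oplus s\tau$ has $\End(X)\cong M_r(\CC)\oplus M_s(\CC)$ and quantum dimension $d(X)=r+s\phi$. The function $d$ is additive and multiplicative, and it takes finitely many values below any bound. As in any unitary fusion category, isomorphic objects are unitarily isomorphic, every projection is the range projection of an isometry, and tensoring with the identity of a nonzero object is injective on morphisms.

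Write $\tau^n$ for $\tau^{\otimes n}$. The chain $A_\tau$ has local algebras $A_{(a,b]}=\End(\tau^{b-a})$, with one tensor factor for each site and inclusions given by tensoring with identities. The translation $T$ is the QCA which identifies each $A_{(a,b]}$ with $A_{(a+1,b+1]}$.

Fix an isometry $\eta:\one\to\tau^2$. The \textit{Jones projection} $e_x\in A_{[x,x+1]}$ is $\eta\eta^*$. Since $\eta$ is a multiple of the coevaluation of $\tau$, Frobenius reciprocity says that for $n\ge1$ the map
\begin{equation}\label{eq:bend}
\End(\tau^n)\to\Hom(\tau^{n-1},\tau^{n+1}),\qquad w\mapsto\widehat w:=(w\otimes1_\tau)(1_{\tau^{n-1}}\otimes\eta)
\end{equation}
is a bijection.
\end{ex}

\begin{lem}\label{lem:basic}
The chain $A_\tau$ has the following properties.
\begin{enumerate}
\item $R_x'=L_x$, $L_x'=R_x$, and $R_a\cap L_x=A_{(a,x]}$ for $a\le x$. In particular, $L_x\subsetneq L_{x+1}$.
\item The algebra $L_x$ is simple.
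\item The Jones projections in $A_I$ generate it as a unital algebra.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $a<b$ and $w\in A_{(a,b]}$ commutes with $e_b$. Put $w_0=(1\otimes\eta^*)\widehat w$. Then
$$
\widehat w=e_b\widehat w=(1\otimes\eta)w_0=\widehat{w_0\otimes1_\tau},
$$
so $w=w_0\otimes 1_\tau\in A_{(a,b-1]}$. Iterating, $A_{(a,b]}\cap R_x'=A_{(a,x]}$ for $a\le x\le b$. The union over $a$ and $b$ gives $R_x'=L_x$, and the union over $b$ alone then gives $R_a\cap L_x=A_{(a,x]}$. The mirror image argument gives $L_x'=R_x$. Finally, $e_x\notin L_x$ because $R_{x-1}\cap L_x=\CC$.

(2) A nonzero ideal of $L_x$ contains a nonzero projection $p$ of some $\End(\tau^n)$. If $P$ is the range of $p$, then $\tau^2\otimes P$ contains both $\one$ and $\tau$. Hence $1_{\tau^2}\otimes p$ is nonzero in both matrix blocks of $\End(\tau^{n+2})$, and the ideal contains $1$.

(3) For $v,w\in A_{(0,n]}$ we have $ve_nw^*=\widehat v\,\widehat w^{\,*}$. By \eqref{eq:bend}, these elements span the matrix blocks of $A_{(0,n+1]}$ labeled by the simple summands of $\tau^{n-1}$. This is the whole algebra for $n\ge3$, and an ideal of codimension one for $n=1,2$. Thus $A_{(0,n]}$ and $e_n$ generate $A_{(0,n+1]}$. The claim follows by induction from $A_{(0,1]}=\CC$ and by translation.
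\end{proof}

\section{Index for QCA and its value on translations}\label{sec:index}

In this section, we recall the index and compute $\ind(T)$. This material is not used again until the last paragraph of Section \ref{sec:class}.

\begin{defn}\label{def:index}
Let $A$ be an abstract spin chain which has exactly one tracial state $\tr$. Let $\cA$ and $\cA_x$ be the weak closures of $A$ and $L_x$ on $L^2(A,\tr)$. We say $A$ has the \textit{finite index property} if all the $\cA_x$ are $\mathrm{II}_1$ factors and $[\cA_z:\cA_x]<\infty$ for $x<z$. A QCA $\alpha$ preserves $\tr$, so it extends to $\cA$, and its \textit{index} is
$$
\ind(\alpha)=\left(\frac{[\alpha(\cA_x):\cA_y]}{[\cA_x:\cA_y]}\right)^{1/2}\qquad\text{for any $y\le x$ with }\cA_y\subseteq\alpha(\cA_x).
$$
\end{defn}

The following proof also shows that the choice of $x$ and $y$ does not matter. It uses only the multiplicativity $[M:N]=[M:P][P:N]$ of the Jones index for $\mathrm{II}_1$ factors $N\subseteq P\subseteq M$ \cite{J83}.

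\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\mathcal F$ be the set of factors $P$ with $\cA_y\subseteq P\subseteq\cA_z$ for some $y,z$. By \eqref{eq:spread}, each QCA permutes $\mathcal F$. For $P,Q\in\mathcal F$ put $(P:Q)=[P:N]/[Q:N]$, where $N\in\mathcal F$ is contained in both. Any two choices of $N$ contain a common $\cA_y$, so they give the same ratio. Therefore $(P:Q)(Q:S)=(P:S)$ and $(\alpha P:\alpha Q)=(P:Q)$, and so
$$
(\alpha P:P)=(\alpha P:\alpha Q)(\alpha Q:Q)(Q:P)=(\alpha Q:Q).
$$
This common value is $\ind(\alpha)^2$. It is multiplicative since $(\alpha\beta P:P)=(\alpha\beta P:\beta P)(\beta P:P)$. A depth one circuit preserves some $\cA_x$ by \eqref{eq:gates}, so it has index $1$.
\end{proof}

For the value on $T$ we quote V. Jones's original example \cite[Theorem 4.1.1]{J83}. Let $f_1,f_2,\dots$ be projections in a von Neumann algebra with a faithful normal tracial state $\tr$, and let $0<\lambda<1$. Suppose that $f_if_{j}f_i=\lambda f_i$ for $|i-j|=1$, that $f_if_j=f_jf_i$ for $|i-j|\ge2$, and that $\tr(wf_i)=\lambda\tr(w)$ for all words $w$ in $1,f_1,\dots,f_{i-1}$. Then the $f_i$ generate a $\mathrm{II}_1$ factor, in which $f_2,f_3,\dots$ generate a subfactor of index $\lambda^{-1}$.

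\begin{prop}\label{prop:shift}
The chain $A_\tau$ has the finite index property, and $\ind(T)=\phi$.
\end{prop}

\begin{proof}
For $n\geq 1$, the inclusions $A_{(-n,n]}\subseteq A_{(-n-1,n+1]}$ all have the strictly positive inclusion matrix $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. By Perron--Frobenius theory \cite[Chapter 6]{E}, the normalized categorical trace is the only tracial state. The projections $f_i=e_{x-i}$ satisfy the Temperley--Lieb and trace relations above with $\lambda=d(\tau)^{-2}$, and they generate $L_x$ by Lemma \ref{lem:basic}(3). So $\cA_x$ is a $\mathrm{II}_1$ factor and $[\cA_x:\cA_{x-1}]=\phi^2$ for all $x$. In particular, $\ind(T)^2=[\cA_{x+1}:\cA_x]=\phi^2$.
\end{proof}

\section{Factorization at a cut}\label{sec:cut}

From now on $A=A_\tau$. In this section, we show that a QCA maps a half-chain algebra to a half-chain algebra, up to one local unitary.

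\subsection{Representations on objects of $\Fib$}

For an object $V$ of $\Fib$, let $R(V)=\bigcup_{n}\End(V\otimes\tau^n)$, with inclusions $w\mapsto w\otimes1_\tau$. This is a right half-chain whose first site carries $V$. For example, $R_a=R(\tau^{b-a})$ for any $b\ge a$.

\begin{defn}
Let $C$ be a unital $*$-algebra. A \textit{representation} of $C$ is an object $V$ of $\Fib$ together with a unital $*$-homomorphism $\pi_V:C\to R(V)$. An \textit{intertwiner} between representations $V$ and $W$ is a morphism $f:V\to W$ such that
$$
(f\otimes1)\,\pi_V(c)=\pi_W(c)\,(f\otimes1)\qquad\text{for all }c\in C.
$$
We write $\End_C(V)$ for the intertwiners from $V$ to itself, and call $V$ \textit{irreducible} if $\End_C(V)\cong\CC$.
\end{defn}

Intertwiners are closed under linear combinations, compositions and adjoints, so $\End_C(V)$ is a finite-dimensional C*-algebra. The usual consequences follow.

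\begin{itemize}
\item (Complete reducibility) Let $p\in\End_C(V)$ be a projection and $v:P\to V$ an isometry with $vv^*=p$. Then $\pi_P(c)=(v^*\otimes1)\pi_V(c)(v\otimes1)$ makes $P$ a representation and $v$ an intertwiner. We call $P$ a \textit{subrepresentation}. Writing $1_V$ as a sum of minimal projections decomposes $V$ into irreducibles.

\item (Schur's lemma) A nonzero intertwiner $f$ between irreducibles is a multiple of a unitary, since $f^*f$ and $ff^*$ are nonzero scalars.

\item (Tensoring) For any object $X$, the map $c\mapsto 1_X\otimes\pi_V(c)$ makes $X\otimes V$ a representation. If $g$ is any morphism and $f$ is an intertwiner, then $g\otimes f$ is an intertwiner. In particular, a direct sum decomposition of $X$ gives one of the representation $X\otimes V$.
\end{itemize}

The next lemma is the main step of the proof.

\begin{lem}\label{lem:factor}
Let $W$ be a nonzero representation of $C$. Suppose that the algebra $B=\bigcup_n\End_C(\tau^n\otimes W)$, with inclusions $f\mapsto1_\tau\otimes f$, is simple. Then there are an object $Y$, a representation $Z$ and a unitary intertwiner $u:W\to Y\otimes Z$ such that
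\begin{equation}\label{eq:free}
\End_C(X\otimes Z)=\End(X)\otimes1_Z\qquad\text{for every object }X.
\end{equation}
\end{lem}

\begin{proof}
Among the nonzero subrepresentations of all the $\tau^n\otimes W$, choose $Z$ with $d(Z)$ least. A reducible member of this family has quantum dimension at least $2d(Z)$. Both $Z$ and $\tau\otimes Z$ are members, and
$$
d(Z)<d(\tau\otimes Z)=\phi\, d(Z)<2d(Z).
$$
Hence $Z$ and $\tau\otimes Z$ are irreducible and inequivalent. For $X\cong r\one\oplus s\tau$, Schur's lemma shows that the algebra $\End_C(X\otimes Z)$ has dimension $r^2+s^2$. So does its subalgebra $\End(X)\otimes1_Z$, which proves \eqref{eq:free}.

Let $p\in\End_C(\tau^n\otimes W)$ be the projection onto $Z$. Since $B$ is simple, for some $N\ge n+2$ we can write
$$
1=\sum_i b_i\,(1_{\tau^{N-n}}\otimes p)\,\tilde b_i\qquad\text{with }b_i,\tilde b_i\in\End_C(\tau^N\otimes W).
$$
Thus every irreducible subrepresentation of $\tau^N\otimes W$ has a nonzero intertwiner to $\tau^{N-n}\otimes Z$, and by Schur's lemma it is equivalent to $Z$ or to $\tau\otimes Z$. Since $\tau^N$ contains $\one$, the same holds for the irreducible subrepresentations of $W$. If $Z$ occurs $r$ times in $W$ and $\tau\otimes Z$ occurs $s$ times, take $Y=r\one\oplus s\tau$.
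\end{proof}

\subsection{Images of half-chains}

To identify the factors $Y$ and $Z$, we use the classical descent which finds the units of $\ZZ[\phi]$.

\begin{lem}\label{lem:divisor}
If $Y\otimes Z\cong\tau^m$ in $\Fib$, then $Y\cong\tau^k$ and $Z\cong\tau^{m-k}$ for some $0\le k\le m$.
\end{lem}

\begin{proof}
An object $X\cong r\one\oplus s\tau$ acts on the fusion ring by the matrix $\left(\begin{smallmatrix}r&s\\s&r+s\end{smallmatrix}\right)$. The determinant $\nu(X)=r^2+s(r-s)$ is an integer and is multiplicative in $X$. Since $\nu(\tau)=-1$, we get $|\nu(Y)|=|\nu(Z)|=1$.

We show by induction on $d(X)$ that any $X$ with $|\nu(X)|=1$ is isomorphic to a power of $\tau$. If $r>s$, then $r^2+s\le\nu(X)\le1$, so $X\cong\one$. If $r\le s$, then $X\cong\tau\otimes X_1$ with $X_1=(s-r)\one\oplus r\tau$, and the induction hypothesis applies to $X_1$. Comparing quantum dimensions, the exponents of $Y$ and $Z$ add up to $m$.
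\end{proof}

\begin{prop}\label{prop:cut}
Let $\alpha$ be a QCA with $L_a\subseteq\alpha(L_x)\subseteq L_b$. Then there are a unitary $u\in A_{(a,b]}$ and an integer $y\in[a,b]$ such that $u\,\alpha(L_x)\,u^*=L_y$.
\end{prop}

\begin{proof}
Put $C=\alpha(R_x)$. By Lemma \ref{lem:basic}(1), $C'=\alpha(L_x)$ and $C\subseteq L_a'=R_a=R(\tau^{b-a})$. This inclusion makes $W=\tau^{b-a}$ a representation of $C$, and by definition
$$
\End_C(\tau^n\otimes W)=C'\cap A_{(a-n,b]}.
$$
The union of these algebras is $C'\cap L_b=\alpha(L_x)$, which is simple by Lemma \ref{lem:basic}(2).

Let $u:W\to Y\otimes Z$ be as in Lemma \ref{lem:factor}. By Lemma \ref{lem:divisor}, after transporting $u$ and $\pi_Z$ along unitary isomorphisms, we may assume that $Y=\tau^k$ and that the underlying object of $Z$ is $\tau^{b-a-k}$. Then $u$ is a unitary in $\End(\tau^{b-a})=A_{(a,b]}$. Since $1_{\tau^n}\otimes u$ is a unitary intertwiner, \eqref{eq:free} gives
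$$
u\,\End_C(\tau^n\otimes W)\,u^*=\End_C(\tau^{n+k}\otimes Z)=\End(\tau^{n+k})\otimes1_Z=A_{(a-n,a+k]}.
$$
Taking the union over $n$, we obtain $u\,\alpha(L_x)\,u^*=L_{a+k}$.
\end{proof}

\section{Classification of QCA for the $\Fib$ chain}\label{sec:class}

In this section, we combine the unitaries of Proposition \ref{prop:cut} into a circuit. We say that a QCA $\alpha$ is \textit{sharp at} $x$ if $\alpha(L_x)=L_y$ for some $y$. A first layer of gates will make $\alpha$ sharp along an arithmetic progression, and a second layer will make it sharp everywhere. Both layers come from the following corollary.

\begin{cor}\label{cor:layer}
Let $\alpha$ be a QCA and $(a_j)_{j\in\ZZ}$ a strictly increasing sequence of integers with bounded gaps. Put
$$
S_j=\{x\in\ZZ\ :\ L_{a_j}\subseteq\alpha(L_x)\subseteq L_{a_{j+1}}\}.
$$
Then there is a depth one circuit $\gamma$, with gates $u_j\in A_{(a_j,a_{j+1}]}$, such that $\gamma\circ\alpha$ is sharp at every point of $\bigcup_jS_j$.
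\end{cor}

\begin{proof}
Fix $j$. The set $S_j$ is finite by \eqref{eq:spread}, and we treat its elements $x_1<\dots<x_m$ in order, starting from $u=1$ and $y_0=a_j$. Suppose we have a unitary $u\in A_{(a_j,a_{j+1}]}$ and integers $y_0\le\dots\le y_r\le a_{j+1}$ with $u\,\alpha(L_{x_i})\,u^*=L_{y_i}$ for $1\le i\le r$. If $r<m$, then
$$
L_{y_r}\subseteq u\,\alpha(L_{x_{r+1}})\,u^*\subseteq L_{a_{j+1}}.
$$
Proposition \ref{prop:cut}, applied to $\Ad(u)\circ\alpha$, gives a unitary $v\in A_{(y_r,a_{j+1}]}$ which conjugates the middle algebra to some $L_{y_{r+1}}$ with $y_r\le y_{r+1}\le a_{j+1}$. Since $v$ commutes with $L_{y_1},\dots,L_{y_r}$, we can replace $u$ by $vu$ and continue.

Let $u_j$ be the unitary obtained after $m$ steps. For $x\in S_j$ we have $u_j\,\alpha(L_x)\,u_j^*=L_y$ with $a_j\le y\le a_{j+1}$. The circuit formed by all the other gates preserves $L_y$ by \eqref{eq:gates}.
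\end{proof}

\begin{thm}\label{thm:structure}
Let $\alpha$ be a QCA on $A_\tau$. Then there are depth one circuits $\gamma_1,\gamma_2$ and an integer $k$ such that $\gamma_2\circ\gamma_1\circ\alpha=T^k$.
\end{thm}

\begin{proof}
Let $\alpha$ have spread at most $l$, where $l\ge1$. Apply Corollary \ref{cor:layer} with $a_j=(2j-1)l$. By \eqref{eq:spread} we have $2jl\in S_j$, so we get $\gamma_1$ and integers $b_j$ with
$$
\gamma_1\circ\alpha(L_{2jl})=L_{b_j}.
$$
The sequence $(b_j)$ is strictly increasing because the $L_x$ are. It has bounded gaps because $\gamma_1\circ\alpha$ is a QCA. Apply Corollary \ref{cor:layer} again, now to $\gamma_1\circ\alpha$ and $(b_j)$. This time $S_j$ contains $[2jl,2(j+1)l]$, so we get $\gamma_2$ such that $\beta=\gamma_2\circ\gamma_1\circ\alpha$ is sharp everywhere.

Write $\beta(L_x)=L_{f(x)}$, with $f$ strictly increasing. By Lemma \ref{lem:basic}(1), for $x<y$,
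$$
\beta(A_{(x,y]})=\beta(L_x'\cap L_y)=A_{(f(x),f(y)]}.
$$
Now $A_{(x,x+1]}=\CC$, while $\End(\tau^n)\ne\CC$ for $n\ge2$. Hence $f(x+1)=f(x)+1$, so $f(x)=x+k$ for some $k$, and $\theta=T^{-k}\circ\beta$ maps each $A_I$ onto itself.

Since $A_{[x,x+1]}\cong\CC\oplus\CC$, the projection $\theta(e_x)$ is $e_x$ or $1-e_x$. In $A_{[x,x+2]}$ these have ranges $\tau$ and $\tau\otimes\tau$, so the first is minimal and the second is not. Therefore $\theta(e_x)=e_x$ for all $x$, and $\theta$ is the identity by Lemma \ref{lem:basic}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thm:structure}, any QCA can be written as $\alpha=\gamma_1^{-1}\circ\gamma_2^{-1}\circ T^k$. By Theorem \ref{thmA} and Proposition \ref{prop:shift}, $\ind$ is a homomorphism which is trivial on circuits, and $\ind(\alpha)=\phi^k$. Its image is therefore $\{\phi^k:k\in\ZZ\}$. If $\ind(\alpha)=1$, then $k=0$ and $\alpha$ is a circuit, so the kernel is exactly $\FDQC(A_\tau)$.
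\end{proof}

\section{Toward other fusion spin chains}

The representations of Section \ref{sec:cut} can be defined for the chain built from any object $X$ in a unitary fusion category $\mathcal C$. The special features of $(\Fib,\tau)$ enter in three places.

First, the inequality $\phi<2$ produces a factorization whose factors lie in $\Fib$ itself. By contrast, the Kramers--Wannier QCA of \cite[Section 4]{JL} come from factorizations in a larger category. Second, Lemma \ref{lem:divisor} says that a factorization cannot split a site. This fails for an ordinary chain with sites $\CC^4=\CC^2\otimes\CC^2$, where one can translate half of each site. Third, the Jones projections generate the local algebras, which rules out nontrivial automorphisms of spread zero. This suggests the following question.

\begin{quest}
For which pairs $(\mathcal C,X)$ is every QCA on the fusion spin chain a translation followed by a finite depth circuit?
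\end{quest}

\end{document}
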